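# A short proof of the structure theorem for Yetter-Drinfel'd Hopf algebras over groups of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sommerhäuser's structure theorem describes the nontrivial, cocommutative, cosemisimple Yetter-Drinfel'd Hopf algebras over a group of prime order $p$ as explicit crossed products. We prove it by linear algebra, for every prime $p$ and every algebraically closed field of characteristic different from $p$. The argument starts from the observation that the coproduct of a product of two grouplike elements is a symmetric tensor. It uses no representation theory and does not require finite dimension.

# Introduction

Over an algebraically closed field, a cocommutative cosemisimple Hopf algebra is a group ring. A Yetter-Drinfel'd Hopf algebra $A$ with the same two properties still has a basis of grouplike elements, but this basis need not be closed under multiplication. Y. Sommerhäuser determined what happens instead when the underlying Hopf algebra is the group ring of $\mathbb{Z}_p$ (cf. [4], Thm. 7.7 and Thm. 7.8). If $A$ is nontrivial, then
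$$A\cong K^{\mathbb{Z}_p}\otimes K[G]$$
for some group $G$. The right-hand side carries the tensor product coalgebra structure, and its multiplication, action, and coaction are given explicitly by a homomorphism $G\to\mathbb{Z}_p^\times$, two 1-cocycles, and a 2-cocycle. The theorem has been applied to semisimple Hopf algebras in [4] and by S. Natale in [3]. The underlying construction, which uses a framework due to N. Andruskiewitsch, was extended in [1].

The difficult step is to find one grouplike element $u$ of order $p$ whose powers implement both the action and the coaction. In [4], this is done in the dual of $A$. The proof uses Clifford theory for the Radford biproduct, a Frobenius form that identifies dual modules, the decomposition of the twisted tensor square into simple ideals, and the decomposition of modules of the form $V\otimes V^*$. It ends with a case analysis (cf. [4], Par. 1.9, Sec. 2, and Sec. 6). The crossed product is then obtained from a Hopf algebra quotient and the theory of cleft extensions. Much of [4], Sec. 6 was generalized in [5] to finite abelian groups in characteristic zero, and this theory is reviewed in dual form in [2], which refers to [4] for the structure theorem. We know of no other proof of that theorem.

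Here we obtain $u$ directly from the bialgebra axiom. If the coaction moves the grouplike element $x$ and the action moves the grouplike element $y$, then $\Delta(xy)$ is a tensor of rank $p$. Its symmetry gives an equality between two subspaces, one depending only on $x$ and the other only on $y$. This common subspace turns out to be the group ring of $\langle u\rangle$.

Several ingredients go back to [4]. The equality of subspaces is implicit, in dual form, in [4], Prop. 6.6, where it is derived from the representation theory just mentioned. It is used in the proofs of [4], Prop. 6.7 and Prop. 6.8 to compare characters of order $p$. The fixed point count in Paragraph 2.4 also appears in the proof of [4], Prop. 6.7, and the group $\langle u\rangle$ corresponds to what is called a core in [5] and [2]. The closing computation of structure constants follows [4], Par. 7.4 and Par. 7.6–7.8. Our contribution consists of the direct proofs of Lemma 2.2 and Lemma 2.3, the uniform normality argument in Paragraph 2.4, and the construction of $G$ in Paragraph 3.1. Together they replace all the machinery listed above. No result of the cited works is assumed.

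Section 1 fixes the notation and describes the algebras that occur in the theorem. Section 2 constructs $u$, and Section 3 deduces the theorem.

Throughout, $p$ is a prime, $K$ is an algebraically closed field of characteristic different from $p$, and $\zeta\in K$ is a primitive $p$-th root of unity. The indices $i,j,k$ run over $\mathbb{Z}_p=\mathbb{Z}/p\mathbb{Z}$. A statement is cited by the number of its paragraph.

# 1 Preliminaries

**1.1** Let $H=K[\mathbb{Z}_p]$, with canonical basis $(c_i)$. A Yetter-Drinfel'd module over $H$ is a $\mathbb{Z}_p$-graded vector space with an action of $\mathbb{Z}_p$ that preserves degrees. We write $\phi$ for the action of $c_1$, and $\psi$ for the map that multiplies the component of degree $d$ by $\zeta^d$. Thus $\psi(v)=\zeta^dv$ means that the coaction sends $v$ to $c_d\otimes v$. We have $\phi^p=\psi^p=\mathrm{id}$.

Let $A$ be a Yetter-Drinfel'd Hopf algebra over $H$, with coproduct $\Delta$, counit $\epsilon$, and antipode $S$. Then $\phi$ and $\psi$ are algebra and coalgebra automorphisms of $A$. The counit is an algebra homomorphism, and so is $\Delta:A\to A\hat\otimes A$. Here $A\hat\otimes A$ is the space $A\otimes A$ with the associative product
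$$(a\otimes b)(a'\otimes b')=a\,\phi^d(a')\otimes bb'\qquad\text{if }\psi(b)=\zeta^db. \tag{1}$$
Since $\frac1p\sum_j\zeta^{-ij}\psi^j$ projects onto the component of degree $i$, the formula for arbitrary $b$ is
$$(a\otimes b)(a'\otimes b')=\frac1p\sum_{i,j}\zeta^{-ij}\,a\,\phi^i(a')\otimes\psi^j(b)\,b'. \tag{2}$$

One calls $A$ trivial if its braiding is the flip, i.e., if $A\hat\otimes A$ is the ordinary tensor product algebra. By (1), a nontrivial $A$ has $\phi\ne\mathrm{id}$ and $\psi\neq\mathrm{id}$.

**1.2** We need three standard facts about the set $X$ of grouplike elements of $A$.

**Lemma** Let $A$ be cocommutative and cosemisimple.

1. $X$ is a basis of $A$, and every subcoalgebra is spanned by a subset of $X$.
2. Every $g\in X$ is invertible, with inverse $S(g)$.
3. If $g,h\in X$ satisfy $\psi(g)=g$ or $\phi(h)=h$, then $gh\in X$.

**Proof.** The dual of a simple subcoalgebra is a finite field extension of $K$, hence equal to $K$. So $A$ is spanned by grouplike elements, and these are always linearly independent. If $a=\sum_{g\in X}\lambda_gg$ lies in a subcoalgebra, then so does each $\lambda_gg$, as one sees by applying a coordinate function to one tensor factor of $\Delta(a)$. The second assertion is the antipode axiom. In the situation of the third, (1) gives $\Delta(gh)=(g\otimes g)(h\otimes h)=gh\otimes gh$. $\square$

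**1.3** The algebras that occur in the theorem are those of [4], Par. 3.4 and Par. 3.5. They depend on a group $G$, a homomorphism $\nu:G\to\mathbb{Z}_p^\times$, and two 1-cocycles $\alpha,\beta:G\to\mathbb{Z}_p$, so that
$$\alpha(st)=\alpha(s)+\nu(s)\alpha(t),\qquad\beta(st)=\beta(s)+\nu(s)\beta(t).$$
They also depend on a normalized 2-cocycle $q$, i.e., a function on $G\times G$ with $q(1,t)=q(s,1)=0$ and
$$q(r,s)+q(rs,t)=\nu(r)q(s,t)+q(r,st). \tag{3}$$

If $p$ is odd, $q$ takes values in $\mathbb{Z}_p$, and one puts
$$\sigma_i(s,t)=\zeta^{\,iq(s,t)+i^2\nu(s)\beta(s)\alpha(t)/2}. \tag{4}$$
If $p=2$, then $\nu=1$. In this case $q$ takes values in the trivial $G$-module $\mathbb{Z}_4$ and is required to satisfy $q(s,t)\equiv\beta(s)\alpha(t)\bmod 2$. With a fixed primitive fourth root of unity $\iota$, one puts
$$\sigma_0(s,t)=1,\qquad\sigma_1(s,t)=\iota^{\,q(s,t)}. \tag{5}$$

**Definition** Let $(e_i)$ be the basis of primitive idempotents of $K^{\mathbb{Z}_p}$, and let $(x_s)$ be the canonical basis of $K[G]$. Then $A_G(\alpha,\beta,q)$ is the space $K^{\mathbb{Z}_p}\otimes K[G]$ with the following structure maps:

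1. Product: $(e_i\otimes x_s)(e_j\otimes x_t)=\delta_{i\nu(s),j}\,\sigma_i(s,t)\,e_i\otimes x_{st}$, with unit $\sum_ie_i\otimes x_1$.
2. Coproduct: $\Delta(e_i\otimes x_s)=\sum_j(e_j\otimes x_s)\otimes(e_{i-j}\otimes x_s)$, with counit $\epsilon(e_i\otimes x_s)=\delta_{i0}$.
3. Action: $\phi(e_i\otimes x_s)=\zeta^{i\alpha(s)}e_i\otimes x_s$.
4. Coaction: $\psi(e_i\otimes x_s)=\zeta^{i\beta(s)}e_i\otimes x_s$.
5. Antipode: $S(e_i\otimes x_s)=\sigma_{-i}(s,s^{-1})^{-1}\,e_{-i\nu(s)}\otimes x_{s^{-1}}$.

All such data yield Yetter-Drinfel'd Hopf algebras, as shown for finite $G$ in [4], Sec. 3. We shall not use this fact: for the data that we construct, the axioms follow by transport of structure from $A$.

# 2 The grouplike element of order $p$

**2.1** From now on, $A$ is a nontrivial, cocommutative, cosemisimple Yetter-Drinfel'd Hopf algebra over $H$. The maps $\phi$ and $\psi$ permute the basis $X$, with orbits of length $1$ or $p$, and each of them moves at least one element. For $g\in X$, let $\Phi(g)$ be the span of the $\phi$-orbit of $g$, and let $\Psi(g)$ be the span of its $\psi$-orbit.

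**2.2** The spans of the orbits of length $p$ are all translates of a single subspace.

**Lemma** There is a $p$-dimensional subspace $U\subset A$ such that
$$\Psi(x)=xU\qquad\text{and}\qquad\Phi(y)=Uy$$
for every $x\in X$ moved by $\psi$ and every $y\in X$ moved by $\phi$. It contains $1$ and is stable under $\phi$ and $\psi$.

**Proof.** For such $x$ and $y$, formula (2) gives
$$\Delta(xy)=\frac1p\sum_{i,j}\zeta^{-ij}\,x\phi^i(y)\otimes\psi^j(x)y.$$
As $x$ and $y$ are invertible, the elements $x\phi^i(y)$ form a basis of $x\Phi(y)$, and the elements $\psi^j(x)y$ form a basis of $\Psi(x)y$. The Vandermonde matrix $(\zeta^{-ij})$ is invertible, so
$$\{(\mathrm{id}\otimes f)\Delta(xy)\mid f\in A^*\}=x\Phi(y),\qquad\{(f\otimes\mathrm{id})\Delta(xy)\mid f\in A^*\}=\Psi(x)y.$$
By cocommutativity, these two spaces are equal. Hence
$$\Phi(y)\,y^{-1}=x^{-1}\,\Psi(x).$$
The left side does not involve $x$, and the right side does not involve $y$. This space is therefore independent of both choices, and we call it $U$. It has dimension $p$ and contains $1$. Replacing $y$ by $\phi(y)$ shows that $\phi(U)=U$, and replacing $x$ by $\psi(x)$ shows that $\psi(U)=U$. $\square$

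**2.3** The translate $Uy=\Phi(y)$ is a subcoalgebra, and the factor $y$ can be cancelled from this statement.

**Lemma** $U$ is a subcoalgebra of $A$.

**Proof.** Let $y\in X$ be moved by $\phi$. By Lemma 2.2, we have $U\phi^i(y)=\Phi(y)$ and $\psi^j(U)y=\Phi(y)$ for all $i,j$. So (2) gives
$$(U\otimes U)(y\otimes y)\subset\Phi(y)\otimes\Phi(y).$$
Since $y\otimes y=\Delta(y)$ is invertible in $A\hat\otimes A$, both sides have dimension $p^2$, and they are equal. Therefore
$$\Delta(U)(y\otimes y)=\Delta(Uy)\subset\Phi(y)\otimes\Phi(y)=(U\otimes U)(y\otimes y).$$
Cancelling $y\otimes y$, we get $\Delta(U)\subset U\otimes U$. $\square$

**2.4** It follows from Lemma 1.2 that $N:=U\cap X$ is a basis of $U$.

**Proposition** $N$ is a cyclic group of order $p$, fixed pointwise by $\phi$ and $\psi$. For every $g\in X$, we have $gN=Ng\subset X$, and this coset contains $\phi(g)$ and $\psi(g)$.

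**Proof.** (1) The maps $\phi$ and $\psi$ permute the $p$ elements of $N$ and fix $1\in N$. This leaves no room for an orbit of length $p$, so they fix $N$ pointwise. By Lemma 1.2, the sets $Ng$ and $gN$ are then contained in $X$.

If $\phi$ moves $g$, the subset $Ng$ of $X$ spans $Ug=\Phi(g)$, and so it is the $\phi$-orbit of $g$. Thus $\phi(g)\in Ng$, which is also true if $\phi$ fixes $g$. In the same way, $\psi(g)\in gN$ for all $g\in X$.

(2) Choose $y\in X$ moved by $\phi$, and write $\phi(y)=uy$ with $u\in N$. Then $\phi^i(y)=u^iy$. Since the $\phi$-orbit of $y$ has length $p$ and equals $Ny$, the element $u$ has order $p$, and $N$ consists of its powers.

(3) Let $\Lambda=\sum_ku^k$. By the first step, the identity $\Lambda\phi(a)=\Lambda a$ holds for $a\in X$, and hence for all $a\in A$. For $g\in X$, we apply it first to $gy$ and then to $g$:
$$\Lambda gy=\Lambda\phi(g)\phi(y)=\Lambda guy.$$
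So $\Lambda g=\Lambda gu$. Each side is a sum of $p$ distinct elements of the basis $X$, and $gu$ occurs on the right. Therefore $gu\in Ng$. Thus $gug^{-1}$ is an element of order $p$ in $N$, and $gN=Ng$. $\square$

# 3 The structure theorem

**3.1** We keep the notation of Section 2, including the generator $u$ of $N$. Let $G$ be the set of cosets $Ng$ with $g\in X$, and let $A_s$ be the span of the coset $s\in G$. Then
$$A=\bigoplus_{s\in G}A_s.$$
By Proposition 2.4, each $A_s$ is a subcoalgebra stable under $\phi$ and $\psi$, and $A_s=Ug=gU$ for all $g\in s$.

**Proposition** There is a group structure on $G$, with unit element $N$, such that $A_sA_t=A_{st}$.

**Proof.** For $g\in s$ and $h\in t$, the space $A_sA_t=UgUh=Ugh$ has dimension $p$. By (2), it is a subcoalgebra, so it contains some $z\in X$. It then contains $Uz$, and equals $Uz$ for reasons of dimension. Put $st:=Nz$.

This product is associative because the product of subspaces is, and $N$ is a unit element for it. Finally, $A=gA\subset\sum_tA_{st}$ shows that $st=N$ for some $t$. A monoid in which every element has a right inverse is a group. $\square$

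**3.2** It remains to read off the structure constants. Choose representatives $g_s\in s$, with $g_1=1$. By Proposition 2.4, there are unique $\nu(s)\in\mathbb{Z}_p^\times$ and $\alpha(s),\beta(s)\in\mathbb{Z}_p$ such that
$$au=u^{\nu(s)}a,\qquad\phi(a)=u^{\alpha(s)}a,\qquad\psi(a)=u^{\beta(s)}a \tag{6}$$
for $a=g_s$. As $U$ is commutative and fixed pointwise by $\phi$ and $\psi$, these equations hold for all $a\in A_s$. For the invertible element $g_sg_t\in A_{st}$, we have
$$g_sg_tu=u^{\nu(s)\nu(t)}g_sg_t,\qquad\phi(g_sg_t)=u^{\alpha(s)}g_su^{\alpha(t)}g_t=u^{\alpha(s)+\nu(s)\alpha(t)}g_sg_t,$$
and similarly for $\psi$. So $\nu$ is a homomorphism, and $\alpha$ and $\beta$ are 1-cocycles.

We identify $U$ with $K^{\mathbb{Z}_p}$ by means of its primitive idempotents $e_i=\frac1p\sum_k\zeta^{-ik}u^k$. They satisfy
$$ue_i=\zeta^ie_i,\qquad e_ig_s=g_se_{i\nu(s)}. \tag{7}$$
The elements $e_ig_s$ form a basis of $A$. Since $g_sg_t$ is invertible and lies in $Ug_{st}$, we can define scalars $\sigma_i(s,t)\in K^\times$ by
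$$e_ig_sg_t=\sigma_i(s,t)\,e_ig_{st}. \tag{8}$$
Clearly $\sigma_i(1,t)=\sigma_i(s,1)=1$.

**Proposition** With these scalars, the structure maps of $A$ are given by the five formulas of Definition 1.3, where $e_ig_s$ takes the place of $e_i\otimes x_s$. Moreover,
$$\sigma_i(r,s)\,\sigma_i(rs,t)=\sigma_{i\nu(r)}(s,t)\,\sigma_i(r,st), \tag{9}$$
$$\sigma_{i+j}(s,t)=\zeta^{\,ij\nu(s)\beta(s)\alpha(t)}\,\sigma_i(s,t)\,\sigma_j(s,t). \tag{10}$$

**Proof.** The formula for the product follows from (7) and (8), and those for the action and the coaction follow from (6) and (7). Because the elements $u^kg_s$ are grouplike, we have $\epsilon(e_ig_s)=\delta_{i0}$ and
$$\Delta(e_ig_s)=\frac1p\sum_k\zeta^{-ik}\,u^kg_s\otimes u^kg_s=\sum_je_jg_s\otimes e_{i-j}g_s.$$
For the same reason, $S(e_ig_s)=g_s^{-1}e_{-i}$. This is the asserted antipode, since
$$g_s\,e_{-i\nu(s)}g_{s^{-1}}=e_{-i}\,g_sg_{s^{-1}}=\sigma_{-i}(s,s^{-1})\,e_{-i}.$$

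Equation (9) results from evaluating both sides of $e_i(g_rg_s)g_t=e_ig_r(g_sg_t)$ by means of (7) and (8).

To prove (10), we compute $\Delta(g_sg_t)$ in two ways. By (8) and the formula for the coproduct,
$$\Delta(g_sg_t)=\sum_{i,j}\sigma_{i+j}(s,t)\,e_ig_{st}\otimes e_jg_{st}.$$
On the other hand, $e_jg_s$ has degree $j\beta(s)$, so (1) gives
$$\begin{aligned}
(g_s\otimes g_s)(g_t\otimes g_t)&=\sum_{i,j}e_ig_s\,u^{j\beta(s)\alpha(t)}g_t\otimes e_jg_sg_t\\
&=\sum_{i,j}\zeta^{\,ij\nu(s)\beta(s)\alpha(t)}\,\sigma_i(s,t)\,\sigma_j(s,t)\,e_ig_{st}\otimes e_jg_{st}.
\end{aligned}$$
Comparing coefficients yields (10). $\square$

**3.3** Solving (10) completes the proof of Sommerhäuser's theorem.

**Theorem** Let $p$ be a prime, and let $K$ be an algebraically closed field of characteristic different from $p$. Let $A$ be a nontrivial, cocommutative, cosemisimple Yetter-Drinfel'd Hopf algebra over $K[\mathbb{Z}_p]$. Then there are data $G,\nu,\alpha,\beta,q$ as in Paragraph 1.3 such that
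$$A_G(\alpha,\beta,q)\to A,\qquad e_i\otimes x_s\mapsto e_ig_s$$
is an isomorphism of Yetter-Drinfel'd Hopf algebras.

**Proof.** We take $G,\nu,\alpha,\beta$ as constructed above. By Proposition 3.2, we only have to show that the scalars in (8) have the form (4) or (5).

(1) Let $p$ be odd. For fixed $s$ and $t$, equation (10) says that
$$i\mapsto\zeta^{-i^2\nu(s)\beta(s)\alpha(t)/2}\,\sigma_i(s,t)$$
is a homomorphism from $\mathbb{Z}_p$ to $K^\times$. It is therefore of the form $i\mapsto\zeta^{iq(s,t)}$ for a unique $q(s,t)\in\mathbb{Z}_p$, which gives (4). In particular,
$$\sigma_i(s,t)/\sigma_{-i}(s,t)=\zeta^{2iq(s,t)}.$$
This shows that $q$ is normalized. Dividing equation (9) for $i=1$ by the same equation for $i=-1$, we obtain the cocycle identity (3).

(2) Let $p=2$, so that $\zeta=-1$ and $\nu=1$. For $i=j=0$, equation (10) gives $\sigma_0(s,t)=1$. For $i=j=1$, it then gives $\sigma_1(s,t)^2=(-1)^{\beta(s)\alpha(t)}$. Hence $\sigma_1(s,t)=\iota^{q(s,t)}$ for a unique $q(s,t)\in\mathbb{Z}_4$, and $q(s,t)\equiv\beta(s)\alpha(t)\bmod 2$. The function $q$ is normalized because $\sigma_1$ is, and equation (9) for $i=1$ is the cocycle identity. $\square$

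**3.4** Nothing so far required $A$ to be finite-dimensional. When it is, we recover the divisibility statements of [4], Prop. 7.2 and Thm. 7.9.

**Corollary** If $A$ is finite-dimensional, then $G$ is finite and $\dim A=p\,|G|$. If $A$ is also commutative, then $p^2$ divides $\dim A$.

**Proof.** The first claim is immediate from the theorem. If $A$ is commutative, then $\nu=1$ by (6), so $\alpha:G\to\mathbb{Z}_p$ is a homomorphism. It is nonzero because $\phi\neq\mathrm{id}$, and therefore $p$ divides $|G|$. $\square$
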